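# A short proof of the loop space decomposition of $(n-1)$-connected $(2n+1)$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Basu's integral decomposition of the loop space of an $(n-1)$-connected $(2n+1)$-manifold, and deduce his description of its homotopy groups. Earlier proofs compute the Pontryagin ring of an auxiliary three-cell complex. We show instead that the space of paths between the two spheres of that complex is contractible. The decomposition then follows from one Mayer–Vietoris sequence, with no computation of loop space homology.

## 1. Introduction

Let $n\ge2$. Let $M$ be a closed $(n-1)$-connected $(2n+1)$-manifold or, more generally, an $(n-1)$-connected finite Poincaré complex of dimension $2n+1$. By duality, its only possibly nonzero reduced homology groups are
$$H_n(M)\cong\mathbb Z^r\oplus G,\qquad H_{n+1}(M)\cong\mathbb Z^r,\qquad H_{2n+1}(M)\cong\mathbb Z,$$
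with $G$ finite. **Assume $r\ge1$**, and put
$$Z_0=\bigvee_{r-1}S^n\vee\bigvee_{r-1}S^{n+1},\qquad Z=Z_0\vee M(G,n),\qquad T=\Omega S^n\times\Omega S^{n+1}.$$
Here the Moore space $M(G,n)$ is a wedge of complexes $S^n\cup_m e^{n+1}$, one for each cyclic summand of $G$. In particular, $Z$ is a simply connected suspension.

We prove both main theorems of Basu [1], keeping his labels.

**Theorem B.** *There is a homotopy equivalence*
$$\Omega M\simeq\Omega S^n\times\Omega S^{n+1}\times\Omega\bigl(Z\vee(Z\wedge\Omega(S^n\times S^{n+1}))\bigr).$$

**Theorem A.** *Let $\Lambda=\mathbb Z[1/|G|]$. Then*
$$\pi_*(M)\otimes\Lambda\cong\bigoplus_{d\ge1}\bigl(\pi_*(S^{d+1})\otimes\Lambda\bigr)^{\oplus l_d},$$
*where the integers $l_d\ge0$ are determined by*
$$\prod_{d\ge1}(1-t^d)^{l_d}=1-rt^{n-1}-rt^n+t^{2n-1}.\tag{1}$$
*In particular, for each prime $p\nmid|G|$, the $p$-local homotopy groups of $M$ are direct sums of $p$-local homotopy groups of spheres, and they depend only on $n$ and $r$.*

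### Earlier proofs

Loop space decompositions of these manifolds began with Beben and Wu [4], who worked at odd primes under a parity condition. The proofs of Theorem B follow a plan of Beben and Theriault [2]. One cones off a map $Z\to M$ to get $q:M\to Q$, where $Q$ has the cohomology ring of $S^n\times S^{n+1}$ but need not be a product. One then has to identify $\Omega Q$, find a section of $\Omega q$, and identify the fibre of $q$.

The simplest previous route I know combines [2, Lemma 2.3] with the general cofibration theorem [3, Proposition 3.5]. The table compares the proofs.

| Task | Basu [1] | Beben–Theriault [2, 3] | This paper |
|---|---|---|---|
| $\Omega Q\simeq T$ | Pontryagin ring of $\Omega Q$, following [5] | Pontryagin ring of $\Omega Q$, by comparing Serre spectral sequences | A Tor computation over $k[x,y]/(x^2,y^2)$ |
| Section of $\Omega q$ | Hilton–Milnor theorem | Hilton–Milnor theorem | Immediate from the first row |
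| Fibre of $q$ | Serre spectral sequence of $H_*(\Omega Q)$-modules | Principal actions and the cube lemma | Mayer–Vietoris |

Stanton and Theriault [12] and Huang [10] extend this plan to other complexes. Huang reaches an actual product of spheres, but under a hypothesis on the attaching map or after inverting small primes. Basu proves Theorem A separately, using Koszul algebras, the Diamond Lemma, Lyndon bases and the Poincaré–Birkhoff–Witt theorem.

### What is new

The theorems and the space $Q$ are not new. The new ingredient, to my knowledge, is the argument of Step 2. Instead of $\Omega Q$, which has homology in infinitely many degrees, we study the homotopy pullback of $S^n\to Q\leftarrow S^{n+1}$, which is acyclic. There is then no differential, Pontryagin product or extension to determine.

Step 3 is a direct proof of the case of [3, Proposition 3.5] that we need. Theorem A follows from Theorem B by the usual James–Hilton argument. No result of [1–5], [10] or [12] is used.

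### Tools

All spaces below have the homotopy type of CW complexes, so weak equivalences are homotopy equivalences. Beyond the basic material in [8], the proof of Theorem B uses one classical result.

**Eilenberg–Moore theorem** ([7]; [11, Chapter 7]). *Let $X$ be the homotopy pullback of maps $A\to Q\leftarrow B$ of simply connected CW complexes of finite type, and let $k$ be a field. There is a strongly convergent spectral sequence*
$$\operatorname{Tor}_{H^*(Q;k)}\bigl(H^*(A;k),H^*(B;k)\bigr)\Longrightarrow H^*(X;k).$$

We need only the case where the left side is a single copy of $k$. Section 5.1 shows that a short argument with the Serre spectral sequence can replace even this.

## 2. Proof of Theorem B

### Step 1. Cone off everything except one dual pair and the top class

Since $r\ge1$, there are $a\in H_n(M)$ and $\xi\in H^n(M)$ with $\langle\xi,a\rangle=1$. Let $\eta\in H^{n+1}(M)$ and $b\in H_{n+1}(M)$ be their respective Poincaré duals. As $\xi\eta=\eta\xi$, we have
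$$\langle\eta,b\rangle=\langle\xi\eta,[M]\rangle=\langle\xi,a\rangle=1.$$
Hence $H_n(M)=\mathbb Za\oplus\ker\xi$ and $H_{n+1}(M)=\mathbb Zb\oplus\ker\eta$, where $\ker\xi\cong\mathbb Z^{r-1}\oplus G$ and $\ker\eta\cong\mathbb Z^{r-1}$.

The Hurewicz map of $M$ is bijective in degree $n$ and onto in degree $n+1$. (For the latter, write $M^j$ for the skeleta of a CW model. A cellular $(n+1)$-cycle is an element of $\pi_{n+1}(M^{n+1},M^n)$ with zero boundary in $\pi_n(M^n)=H_n(M^n)$, so it comes from $\pi_{n+1}(M^{n+1})$.) So we can choose based maps
$$\alpha:S^n\to M,\qquad\beta:S^{n+1}\to M,\qquad g:Z\to M$$
such that $\alpha,\beta$ represent $a,b$, and $g_*$ maps $\widetilde H_*(Z)$ isomorphically onto $\ker\xi\oplus\ker\eta$. The map $g$ extends over the top cells of $M(G,n)$ because the relations of $G$ hold in $\pi_n(M)=H_n(M)$.

Let $Q=M\cup_gCZ$ be the unreduced mapping cone, and let $q:M\to Q$ be the inclusion. Then $Q$ is simply connected, and $\widetilde H_*(Q)$ is free on $q_*a$, $q_*b$ and $q_*[M]$. Let $x\in H^n(Q)$ and $y\in H^{n+1}(Q)$ be dual to the first two classes.

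The classes $q^*x-\xi$ and $q^*y-\eta$ vanish on homology, so they are torsion. Hence $\langle xy,q_*[M]\rangle=\langle\xi\eta,[M]\rangle=1$. Also $x^2=y^2=0$ for degree reasons, since $n\ge2$. Thus
$$H^*(Q)=\mathbb Z[x,y]/(x^2,y^2),$$
and $(q\alpha)^*$ and $(q\beta)^*$ are the quotient maps by $(y)$ and $(x)$ respectively.

### Step 2. The space of paths between the two spheres is contractible

Let
$$X=\{(s,\gamma,s')\in S^n\times Q^{[0,1]}\times S^{n+1}:\ \gamma(0)=q\alpha(s),\ \gamma(1)=q\beta(s')\}$$
be the homotopy pullback of $q\alpha$ and $q\beta$. Let $k$ be a field and put $R=H^*(Q;k)$. The module $H^*(S^n;k)=R/(y)$ has the free resolution
$$\cdots\xrightarrow{\,y\,}R\xrightarrow{\,y\,}R\xrightarrow{\,y\,}R.$$
Tensoring with $H^*(S^{n+1};k)=R/(x)$ gives
$$\cdots\xrightarrow{\,y\,}k[y]/(y^2)\xrightarrow{\,y\,}k[y]/(y^2)\xrightarrow{\,y\,}k[y]/(y^2),$$
whose only homology is $k$ in bidegree $(0,0)$. By the Eilenberg–Moore theorem, $\widetilde H^*(X;k)=0$. This holds for every field, so $\widetilde H_*(X;\mathbb Z)=0$ [8, Corollary 3A.7].

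The fibration $\Omega Q\to X\to S^n\times S^{n+1}$ gives the exact sequence
$$\cdots\to\pi_i(X)\to\pi_i(S^n)\oplus\pi_i(S^{n+1})\xrightarrow{(q\alpha)_*-(q\beta)_*}\pi_i(Q)\to\pi_{i-1}(X)\to\cdots.$$
So $\pi_1(X)$ is a quotient of $\pi_2(Q)$. It is therefore abelian, and equals $H_1(X)=0$. By the Hurewicz theorem, all homotopy groups of $X$ vanish. Hence
$$(q\alpha)_*+(q\beta)_*:\pi_*(S^n)\oplus\pi_*(S^{n+1})\xrightarrow{\ \cong\ }\pi_*(Q).$$

Define $\sigma:T\to\Omega M$ by multiplying $\Omega\alpha$ and $\Omega\beta$. Loop multiplication induces addition on homotopy groups, so $\Omega q\circ\sigma:T\to\Omega Q$ is a homotopy equivalence.

Let $F$ be the homotopy fibre of $q$. Since $\Omega q$ has a right homotopy inverse, the fibration sequence $\Omega M\to\Omega Q\to F\to M\to Q$ gives two facts.

1. The map $\Omega Q\to F$ is null-homotopic, because its composite with $\Omega q$ is.
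2. The homotopy exact sequence splits. So $F$ is simply connected, and multiplying $\sigma$ with $\Omega F\to\Omega M$ gives an equivalence
$$T\times\Omega F\simeq\Omega M.\tag{2}$$

### Step 3. Identify the fibre

Let $\mathrm{ev}:PQ\to Q$ be the path fibration, so that $F=\mathrm{ev}^{-1}(M)$. Cover $Q$ by the open sets
$$U=Q\setminus\{\text{cone point}\},\qquad V=Q\setminus M.$$
Then $U$ deformation retracts onto $M$, the set $V$ is contractible, and $U\cap V=Z\times(0,1)$. Over $V$ the fibration is fibre homotopy trivial [8, Corollary 4.63], with fibre $\Omega Q\simeq T$. Thus the inclusions
$$\mathrm{ev}^{-1}(U)\longleftarrow\mathrm{ev}^{-1}(U\cap V)\longrightarrow\mathrm{ev}^{-1}(V)$$
become, up to homotopy equivalence,
$$F\xleftarrow{\ \theta\ }Z\times T\xrightarrow{\ \mathrm{pr}\ }T$$
for some map $\theta$. Since $PQ$ is contractible, the Mayer–Vietoris sequence shows that
$$(\theta_*,\mathrm{pr}_*):\widetilde H_*(Z\times T)\to\widetilde H_*(F)\oplus\widetilde H_*(T)$$
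is an isomorphism. So $\theta_*$ maps $\ker\mathrm{pr}_*$ isomorphically onto $\widetilde H_*(F)$.

The restriction of $\theta$ to $*\times T$ factors through the inclusion of one fibre into $\mathrm{ev}^{-1}(U)$. As $U$ is path connected, this inclusion is null-homotopic by fact 1. Hence $\theta\simeq\bar\theta\circ c$, where
$$c:Z\times T\to(Z\times T)/(*\times T)=Z\wedge T_+$$
is the quotient map and $T_+$ is $T$ with a disjoint base point.

Because $\mathrm{pr}$ retracts $Z\times T$ onto $*\times T$, the map $c_*$ sends $\ker\mathrm{pr}_*$ isomorphically onto $\widetilde H_*(Z\wedge T_+)$. So $\bar\theta:Z\wedge T_+\to F$ is a homology isomorphism. Both spaces are simply connected, so it is a homotopy equivalence.

Finally, $Z$ is a suspension and $\Sigma(T_+)\simeq S^1\vee\Sigma T$. Therefore
$$F\simeq Z\wedge T_+\simeq Z\vee(Z\wedge T).$$
Together with (2), this proves Theorem B. ∎

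## 3. Three classical facts about spheres

For Theorem A we use the following. Let $W=\bigvee_iS^{m_i+1}$, with all $m_i\ge1$ and finitely many spheres in each dimension.

- **James** [8, §§4.I–4.J]. For $m\ge2$, we have $\Sigma\bigl((\Omega S^m)_+\bigr)\simeq\bigvee_{i\ge0}S^{1+i(m-1)}$.
- **Hilton** [9]. The space $\Omega W$ is a weak product of loop spaces of simply connected spheres, finitely many in each dimension. These spheres map to $W$ by iterated Whitehead products of the wedge inclusions. (Infinite wedges follow from finite ones by passing to the colimit.)
- **Bott–Samelson** [6]. The ring $H_*(\Omega W)$ is the tensor algebra on the classes of the spheres $S^{m_i}\to\Omega W$. So its Poincaré series is $(1-\sum_it^{m_i})^{-1}$.

## 4. Proof of Theorem A

Put $W=Z_0\wedge T_+$. Since $\widetilde H_*(M(G,n);\Lambda)=0$, the map $W\to Z\wedge T_+\simeq F$ is an isomorphism on $\Lambda$-homology. Both spaces are simply connected, so it is also an isomorphism on $\pi_*\otimes\Lambda$. Applying James's splitting twice gives
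$$W\simeq\bigvee_{i,j\ge0}\Sigma^{i(n-1)+jn}Z_0,\tag{3}$$
a wedge of spheres. By Hilton's theorem,
$$T\times\Omega W\simeq\prod_{d\ge1}(\Omega S^{d+1})^{l_d}\qquad\text{(weak product)}\tag{4}$$
for some integers $l_d\ge0$. By (2), this space maps to $\Omega M$ by an isomorphism on $\pi_*\otimes\Lambda$. This gives the direct sum decomposition.

To find the $l_d$, equate the reciprocals of the Poincaré series of the two sides of (4), using (3):
$$\prod_{d\ge1}(1-t^d)^{l_d}=(1-t^{n-1})(1-t^n)\left(1-\frac{(r-1)(t^{n-1}+t^n)}{(1-t^{n-1})(1-t^n)}\right).$$
The right side is $1-rt^{n-1}-rt^n+t^{2n-1}$, which proves (1). ∎

Explicitly, let $c_m$ be the coefficient of $t^m$ in the logarithm of this polynomial. Then (1) says $-mc_m=\sum_{d\mid m}d\,l_d$, and Möbius inversion gives
$$l_d=-\sum_{j\mid d}\frac{\mu(j)}{j}\,c_{d/j}.$$
This is Basu's multiplicity formula. The arXiv version of [1] prints the polynomial as $1-rt^n-rt^{n+1}+t^{2n+1}$. The example $M=S^n\times S^{n+1}$ shows that the exponents should be those in (1).

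## 5. Complements

Nothing in this section is needed for Theorems A and B.

### 5.1. Step 2 without the Eilenberg–Moore theorem

Here is a second proof that $\widetilde H^*(X;k)=0$. Replace $q\beta$ by a fibration $\Phi\to Y\to Q$ with $Y\simeq S^{n+1}$. Its pullback along $q\alpha$ is $X\to S^n$. The Serre spectral sequence of $Y\to Q$, with coefficients in $k$, has
$$E_2=C\oplus yC,\qquad C=k\{1,x\}\otimes H^*(\Phi).$$
The summand $C$ occupies columns $0$ and $n$, and $yC$ occupies columns $n+1$ and $2n+1$.

The first possible differential $d_n$ preserves $C$. By naturality, it agrees there with the only differential for $X\to S^n$. Since $d_n(yc)=\pm y\,d_n(c)$, we get, additively,
$$E_{n+1}\cong H^*(X)\oplus yH^*(X).$$
All later differentials go from the first summand to the second.

Suppose the first summand has a nonzero class of positive degree, and take one of least degree $j$. It can only hit $yH^{j-n}(X)$. This group is zero unless $j=n$, when it is spanned by $y$. But $y$ is not hit, because it is nonzero in $H^*(Y)$. So the class survives alongside $y$, contradicting $\dim\widetilde H^*(Y)=1$.

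### 5.2. Spheres play no role in Steps 2 and 3

Let $A$, $B$ and $Z$ be any simply connected CW complexes of finite type, each with a map to another such complex $M$. Let $Q=M\cup CZ$. Suppose that, over every field, $H^*(Q)\cong H^*(A)\otimes H^*(B)$ as algebras, with the maps from $A$ and $B$ inducing the two projections. Then
$$\Omega M\simeq\Omega A\times\Omega B\times\Omega\bigl(Z\wedge(\Omega A\times\Omega B)_+\bigr).$$
Indeed, let $L$ be a free resolution of $k$ over $H^*(B)$. Then $H^*(A)\otimes L$ is a free resolution of $H^*(A)$ over $H^*(Q)$, and tensoring it over $H^*(Q)$ with $H^*(B)$ returns $L$. So the Tor term is again $k$. The rest of Step 2, and Step 3 up to the equivalence $\bar\theta$, are unchanged.

### 5.3. Whitehead products

In [1, §4] the summands of Theorem A are included by iterated Whitehead products. This can be arranged here too, although we do not label the products by Lyndon words. We use the relation between principal actions and Whitehead products, as in [3, §2].

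Use Moore paths, so that $\Omega Q$ acts on $F$ by concatenation, and write $h$ for the Hurewicz map. Take $\zeta:(D^m,S^{m-1})\to(F,*)$ with $m\ge2$. Take $\gamma\in\pi_{s+1}(M)$ with $s\ge1$, and let $\gamma':S^s\to\Omega M\subset\Omega Q$ be its adjoint. Map $\partial(D^{s+1}\times D^m)$ to $F$ by
$$(w,z)\mapsto\gamma'(w)\cdot\zeta(z)\ \text{ on }S^s\times D^m,\qquad(tw,z)\mapsto\gamma'(w)|_{[0,t]}\ \text{ on }D^{s+1}\times S^{m-1}.$$
Its projection to $M$ is $\pm[\gamma,\mathrm{ev}\circ\zeta]$, by the definition of the Whitehead product. It factors through $(S^s\times S^m)\cup(D^{s+1}\times*)$ with degree $\pm1$ on the top cell. So its Hurewicz image is $\pm h(\gamma')\cdot h(\zeta)$.

In Step 3, trivialize the fibration over $V$ by concatenating loops with paths through the cone point. Then $\theta(z,\tau)=\sigma(\tau)\cdot\tilde g(z)$ for a lift $\tilde g:Z\to F$ of $g$. By Step 3 and Bott–Samelson, $\widetilde H_*(F;\Lambda)$ has the basis
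$$h(\alpha')^i\,h(\beta')^j\cdot h(\tilde g\iota),\qquad i,j\ge0,$$
where $\iota$ runs over the inclusions of the spheres of $Z_0$.

Up to sign, these are the Hurewicz images of lifts of the Whitehead products $\mathrm{ad}_\alpha^i\,\mathrm{ad}_\beta^j(g\iota)$, where $\mathrm{ad}_\gamma=[\gamma,-]$. The lifts therefore define a $\Lambda$-homology isomorphism from the wedge (3) to $F$. If we use this map in Section 4, Hilton's theorem includes every summand by $\alpha$, $\beta$, some $g\iota$, or an iterated Whitehead product of these.

## References

1. S. Basu, *The homotopy type of the loops on $(n-1)$-connected $(2n+1)$-manifolds*, arXiv preprint (October 2018); in *Algebraic Topology and Related Topics*, Birkhäuser, 2019.
2. P. Beben and S. Theriault, *The loop space homotopy type of simply-connected four-manifolds and their generalizations*, Adv. Math. 262 (2014), 213–238.
3. P. Beben and S. Theriault, *Homotopy groups of highly connected Poincaré duality complexes*, Doc. Math. 27 (2022), 183–211; arXiv:1812.05344.
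4. P. Beben and J. Wu, *The homotopy type of a Poincaré duality complex after looping*, Proc. Edinb. Math. Soc. 58 (2015), 581–616.
5. A. Berglund and K. Börjeson, *Free loop space homology of highly connected manifolds*, Forum Math. 29 (2017), 201–228.
6. R. Bott and H. Samelson, *On the Pontryagin product in spaces of paths*, Comment. Math. Helv. 27 (1953), 320–337.
7. S. Eilenberg and J. C. Moore, *Homology and fibrations I*, Comment. Math. Helv. 40 (1966), 199–236.
8. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
9. P. J. Hilton, *On the homotopy groups of the union of spheres*, J. London Math. Soc. 30 (1955), 154–172.
10. R. Huang, *Homotopy of simply connected complexes with a spherical pair*, arXiv:2601.02247 (2026).
11. J. McCleary, *A User's Guide to Spectral Sequences*, 2nd ed., Cambridge University Press, 2001.
12. L. Stanton and S. Theriault, *Loop spaces of $n$-dimensional Poincaré duality complexes whose $(n-1)$-skeleton is a co-$H$-space*, arXiv:2502.15385 (2025).
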